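\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemmaDBC}{Lemma DBC (Divergence Borel--Cantelli)}
\newtheorem*{theoremBV}{Theorem BV}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent$\bullet$ Step #1}

\begin{document}

\title{\bf The Divergence Borel--Cantelli Lemma:\\ sharp converses for arbitrary measures and sets}
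\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich and Velani proved, under two doubling hypotheses, that a $\limsup$ set of balls has full measure if and only if locally some subsequence is quasi-independent on average. We determine exactly when this criterion is valid for arbitrary Borel probability measures and arbitrary shrinking Borel sets, and we obtain it with optimal constants. It holds for boxes and any product measure, and it fails for discs and a self-similar measure. We then treat arbitrary events in an arbitrary probability space. Their measures, together with upper bounds for their pairwise overlaps, force the $\limsup$ set to have positive measure if and only if some subsequence is quasi-independent on average. The lower bound given by the divergence Borel--Cantelli Lemma is within a factor $25/16$ of the best bound that such data allow, and this factor is sharp.
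\end{abstract}

{\footnotesize
\noindent\emph{Key words and phrases}: Borel--Cantelli Lemma, quasi-independence on average, second moment method, non-doubling measures.

\noindent\emph{Mathematics Subject Classification}: Primary 60F20; Secondary 28A15, 11J83.}

\section{Introduction}

The usual way to show that a $\limsup$ set is large is to discard some of the sets that define it, bound the pairwise overlaps of the rest, and apply the divergence Borel--Cantelli Lemma. Beresnevich \& Velani \cite{BV} showed that for suitable balls in a doubling space this method can always be made to work. In this paper we find out when it can be made to work in general, and how much it can lose.

\subsection{Background and Motivation}

Let $(\Omega,\cA,\mu)$ be a probability space, let $\{E_i\}_{i\in\N}$ be a sequence in $\cA$ and write $E_\infty:=\limsup_{i\to\infty}E_i$. Null sets play no role, so we assume throughout that $\mu(E_i)>0$ for all $i$. Given a subsequence $\{L_s\}$ of $\{E_i\}$, put
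$$
N_Q:=\sum_{s=1}^Q\one_{L_s},\qquad
\Psi(Q):=\sum_{s=1}^Q\mu(L_s),\qquad
\Theta(Q):=\sum_{s,t=1}^Q\mu(L_s\cap L_t).
$$
Thus $\Psi(Q)=\int N_Q$ and $\Theta(Q)=\|N_Q\|^2$. Here and below, integrals are with respect to $\mu$ unless stated otherwise and $\|\cdot\|$ is the norm of the real space $L^2=L^2(\mu)$. The subsequence is \emph{divergent} if $\Psi(Q)\to\infty$. The following statement is due to Erd\H{o}s \& R\'enyi \cite{ER} for $C=1$ and to Kochen \& Stone \cite{KS} in general.

\begin{lemmaDBC}
If a divergent subsequence satisfies
\begin{equation}\label{qia}
\Theta(Q)\le C\,\Psi(Q)^2\qquad\text{for infinitely many }Q,
\end{equation}
then $\mu(E_\infty)\ge 1/C$.
\end{lemmaDBC}

A subsequence satisfying \eqref{qia} for some $C$ is called \emph{quasi-independent on average}. The best lower bound for $\mu(E_\infty)$ that the lemma can deliver is
$$
\alpha:=\sup\ \limsup_{Q\to\infty}\frac{\Psi(Q)^2}{\Theta(Q)},
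$$
where the supremum is over all divergent subsequences, and $\alpha:=0$ if there are none.

Now let $\Omega$ be a metric space. A Borel probability measure $\mu$ is \emph{doubling} if $\mu(B(x,2r))/\mu(B(x,r))$ is uniformly bounded for $x\in\supp\mu$ and all small $r$. As usual, it is understood here that $\mu(\supp\mu)=1$. For $B=B(x,r)$ write $aB:=B(x,ar)$. The main result of \cite{BV} is the following.

\begin{theoremBV}
Let $\mu$ be doubling. Suppose that the $E_i$ are balls whose radii tend to zero, and that for some $a,b>1$
\begin{equation}\label{weak}
\mu(aE_i)\le b\,\mu(E_i)\qquad\text{for all large }i.
\end{equation}
Then $\mu(E_\infty)=1$ if and only if there is $C>0$ such that every ball $B$ centred in $\supp\mu$ contains a divergent subsequence with $\Theta(Q)\le C\mu(B)^{-1}\Psi(Q)^2$ for infinitely many $Q$.
\end{theoremBV}

In the same setting, \cite[Theorem~3]{BV} shows that $\mu(E_\infty)>0$ if and only if $\alpha>0$. Daviaud \cite{Dav} obtained the local condition of Theorem~BV for any measure on $\R^d$, provided that the balls are `asymptotically covering'. This means that disjoint balls of large index fill a fixed proportion of every open set, and he showed that it holds if $\mu(\limsup vE_i)=1$ for some $v<1$. Both arguments depend on extracting disjoint balls. Beresnevich, Hauke \& Velani \cite{BHV} gave sufficient conditions for full measure in arbitrary probability spaces. On the negative side, Wilson \cite{Wil} constructed two sequences with the same measures and the same pairwise overlaps whose $\limsup$ sets have measures $0$ and $1$. The following variant of an example of Feng \& Li \cite{FL} shows what can go wrong.

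\medskip

\noindent\emph{Example.} Let $\mu$ be Lebesgue measure on $[0,1)$ and let $J_n:=[0,2^{-n})$. For $n=1,2,\dots$ list the sets $J_n\cup I$, where $I$ runs over all dyadic intervals of length $2^{-n}$. Then $E_\infty=[0,1)$. However, the $L^2$ function $f=\sum_n\one_{J_n}$ has average at least $n/2$ on every set of the $n$th generation. By Theorem~\ref{Tpos} below, this implies that $\alpha=0$.

\medskip

Two questions remain. For which measures and sets is the criterion of Theorem~BV valid? And when $\alpha<\mu(E_\infty)$, could a better lemma extract more from the same overlap estimates? The second question is close to a conjecture of M\'ori \& Sz\'ekely \cite{MS}, according to which no lower bound depending only on the numbers $\mu(E_i\cap E_j)$ exceeds $\alpha$. Feng \& Li \cite{FL} disproved the conjecture with an example in which $\alpha\le 54/55$ and such a bound equals $1$. We answer both questions.

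\subsection{Statement of results}

Write $\av fE:=\mu(E)^{-1}\int_Ef$. For non-negative $f\in L^2$ let
$$
K(f):=\Big\{x\in E_\infty:\ \liminf_{i\to\infty,\ E_i\ni x}\av f{E_i}<\infty\Big\}.
$$
We call $\{E_i\}$ \emph{tame} if $\mu(E_\infty\setminus K(f))=0$ for every such $f$. In particular, the sequence is tame if the maximal function $\sup_i\av f{E_i}\one_{E_i}$ is always finite almost everywhere.

A \emph{competitor} of $\{E_i\}$ is a sequence of events $\{E_i'\}$ in any probability space $(\Omega',\cA',\mu')$ such that, for some $G\in\N$,
\begin{equation}\label{comp}
\mu'(E_i')=\mu(E_i)\quad\text{and}\quad\mu'(E_i'\cap E_j')\le\mu(E_i\cap E_j)\qquad\text{for all }i,j\ge G.
\end{equation}
Let $\beta$ be the infimum of $\mu'(\limsup E_i')$ over all competitors. Thus $\beta$ is the best lower bound that \emph{any} argument can deduce from the measures of the sets of large index and upper bounds for their overlaps. Deleting finitely many terms of a divergent subsequence does not change $\limsup\Psi(Q)^2/\Theta(Q)$, so Lemma~DBC applied to competitors gives
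\begin{equation}\label{chain}
\alpha\le\beta\le\mu(E_\infty).
\end{equation}

Our first result makes no assumption on the measure or on the shape of the sets.

\begin{theorem}\label{Tfull}
Let $\mu$ be a Borel probability measure on a metric space $\Omega$ and let $\{E_i\}$ be a sequence of Borel sets with $\diam E_i\to0$. Then the following statements are equivalent.
\begin{itemize}
\item[\rm\textbf{(A)}] $\mu(E_\infty)=1$ and $\{E_i\}$ is tame.
\item[\rm\textbf{(B)}] The $\limsup$ set of every competitor has full measure.
\item[\rm\textbf{(C)}] There is $C>0$ such that every open set $U$ with $\mu(U)>0$ contains a divergent subsequence with
$$
\Theta(Q)\le\frac{C}{\mu(U)}\,\Psi(Q)^2\qquad\text{for infinitely many }Q.
$$
\item[\rm\textbf{(D)}] For every $\ve>0$ and $G\in\N$ there is a finite set $S$ of indices $i\ge G$ such that $\|\sum_{i\in S}\one_{E_i}-1\|<\ve$.
\item[\rm\textbf{(E)}] For every $\ve>0$ there is a single divergent subsequence $\{L_s\}$ with the following three properties. First,
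\begin{equation}\label{quarter}
\sum_{s,t=1}^Q\mu(L_s\cap L_t)\le\Big(\sum_{s=1}^Q\mu(L_s)\Big)^2+\frac14+\ve\qquad\text{for all }Q\in\N.
\end{equation}
Second, $\sup_Q|N_Q(x)-\Psi(Q)|<\infty$ for almost every $x$. Third, for every open $U$ with $\mu(U)>0$, the terms $L_s\subset U$ form a divergent subsequence for which $\Theta(Q)/\Psi(Q)^2\to1/\mu(U)$.
\end{itemize}
If $\mu$ is doubling, or if $\Omega=\R^d$ with any norm, then in {\rm(C)} it is enough to consider open balls centred in $\supp\mu$.
\end{theorem}

So, among sequences with $\mu(E_\infty)=1$, the criterion of Theorem~BV holds for the tame ones and for no others.

\begin{rem}
The constants in (E) are optimal. By the Cauchy--Schwarz inequality, any subsequence contained in $U$ has $\Theta(Q)\ge\Psi(Q)^2/\mu(U)$. Also, $\Theta(Q)-\Psi(Q)^2$ is the variance of the integer-valued function $N_Q$, so it is at least $\dist(\Psi(Q),\Z)^2$. If $\mu(E_i)\to0$, the upper limit of this quantity is $1/4$ for every divergent subsequence.
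\end{rem}

\begin{corollary}\label{Cor}
In each of the following cases $\{E_i\}$ is tame. Hence $\mu(E_\infty)=1$ is equivalent to each of {\rm(B)--(E)}.
\begin{itemize}
\item[\rm(i)] The $E_i$ are balls with radii tending to zero that satisfy \eqref{weak}, and at least one of the following holds: $\mu$ is doubling, or $\Omega=\R^d$ with any norm, or $a\ge3$.
\item[\rm(ii)] The measure $\mu$ is a product of $d$ arbitrary Borel probability measures on $\R$, and the $E_i$ are boxes (products of intervals) with $\diam E_i\to0$.
\end{itemize}
\end{corollary}

Part (i) contains Theorem~BV and shows that its doubling hypothesis is redundant in $\R^d$. Part (ii) requires neither doubling nor \eqref{weak}, and allows boxes of unbounded eccentricity. One might hope to delete \eqref{weak} from Theorem~BV altogether. This is impossible, even for very regular measures.

\begin{theorem}\label{Tgasket}
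There exist an Ahlfors regular (hence doubling) self-similar probability measure $\mu$ on $\R^2$ and Euclidean discs $E_i$ with radii tending to zero such that $\mu(E_\infty)=1$, but no divergent subsequence is quasi-independent on average.
\end{theorem}

Theorem~\ref{Tfull} rests on an exact formula, which does not require full measure.

\begin{proposition}\label{Pexact}
In the setting of Theorem~\ref{Tfull},
$$
\alpha=\beta=\min\{\mu(K(f)):\ f\in L^2,\ f\ge0\}.
$$
In particular, $\mu(E_\infty)=\alpha$ if and only if $\{E_i\}$ is tame.
\end{proposition}

We now drop the metric. \emph{The next three theorems concern arbitrary events in an arbitrary probability space.} The first says that, for positive measure, no condition on measures and overlap bounds can improve on quasi-independence on average along a subsequence.

\begin{theorem}\label{Tpos}
The following statements are equivalent.
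\begin{itemize}
\item[\rm\textbf{(A)}] The $\limsup$ set of every competitor has positive measure.
\item[\rm\textbf{(B)}] Some divergent subsequence is quasi-independent on average.
\item[\rm\textbf{(C)}] There is no non-negative $f\in L^2$ with $\av f{E_i}\to\infty$.
\end{itemize}
For a tame sequence, each of them is equivalent to $\mu(E_\infty)>0$.
\end{theorem}

For arbitrary events the equality $\alpha=\beta$ can fail, and we determine by how much. Define a continuous function $\Phi:[0,1]\to[0,1]$ by
$$
\Phi(t):=\begin{cases}
25t/16&\text{if }0\le t\le 2/5,\\
(5t-1)/(4t)&\text{if }2/5\le t\le 1/2,\\
\frac34\big(t+t^{2/3}(1-t)^{1/3}\big)&\text{if }1/2\le t\le 8/9,\\
1&\text{if }8/9\le t\le1.
\end{cases}
$$

\begin{theorem}\label{Tcurve}
We always have
$$
\alpha\le\beta\le\Phi(\alpha)\qquad\text{and}\qquad\beta\le\tfrac{25}{16}\,\alpha.
$$
For every $t\in[0,1]$ there are sequences of events with $(\alpha,\beta)$ arbitrarily close to $(t,\Phi(t))$. In particular, the constant $25/16$ cannot be lowered.
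\end{theorem}

Finally, whenever the overlap bounds force full measure, a local condition like that of Theorem~BV holds with an absolute constant.

\begin{theorem}\label{Tnine}
Suppose that the $\limsup$ set of every competitor has full measure. Then there is a subsequence $\{L_s\}$ such that for every $A\in\cA$ with $\mu(A)>0$ we have $\sum_s\mu(L_s\cap A)=\infty$ and
$$
\lim_{Q\to\infty}\frac{\sum_{s,t=1}^Q\mu(L_s\cap L_t\cap A)}{\big(\sum_{s=1}^Q\mu(L_s\cap A)\big)^2}\le\frac98\cdot\frac1{\mu(A)}.
$$
The constant $9/8$ cannot be lowered, even for $A=\Omega$.
\end{theorem}

\begin{rem}
It matters that \eqref{comp} bounds the overlaps only from above, as Lemma~DBC does. Suppose that events have \emph{exactly} the measures and overlaps of the Example. Up to null sets, the event corresponding to $J_n$ then lies in all the others of its generation, and these are disjoint outside it. Hence each generation covers almost every point, although $\alpha=0$. So the M\'ori--Sz\'ekely conjecture does not even hold up to a constant. For bounds that use only the data in \eqref{comp}, it holds up to the factor $25/16$, and it holds exactly for shrinking sets.
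\end{rem}

\begin{rem}
Several tools below are borrowed. Optimising the second moment bound over weights is a known idea; see Feng, Li \& Shen \cite{FLS} and the account of the Gallot--Kounias bound in \cite{FL}. Replacing weights by a random selection is in the spirit of Maurey's empirical method, and the proof of (D) resembles R\"odl's nibble. The equivalence of (A) and (D) in Theorem~\ref{Tfull} is a version, for a single sequence, of the duality between differentiation and covering properties found by de~Possel, C\'ordoba \& Fefferman \cite{CF}, C\'ordoba \cite{Cord} and Hayes \cite{Hay}. For balls as in Theorem~BV, statement (D) can also be obtained from the Vitali covering argument; compare \cite{Dav}.
\end{rem}

\section{Proof of results}

\subsection{Preliminaries}

In this subsection the probability space and the events are arbitrary. For a finite set $S\subset\N$ write $X_S:=\sum_{i\in S}\one_{E_i}$. By a \emph{combination} we mean a finite sum $\sum c_i\one_{E_i}$ with all $c_i\ge0$. Let $\cC_G$ be the $L^2$-closure of the set of combinations with indices $i\ge G$, and let
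$$
\cC:=\bigcap_{G\ge1}\cC_G.
$$
These are closed convex cones of non-negative functions. Every member of $\cC$ vanishes almost everywhere outside $E_\infty$. Let $g_G$ be the point of $\cC_G$ nearest to the constant function $1$.

\begin{lemma}\label{Lcone}
We have $\av{g_G}{E_i}\ge1$ for all $i\ge G$. Moreover, $g_G$ converges in $L^2$ to a function $g\in\cC$ with
\begin{equation}\label{proj}
\int g=\|g\|^2\qquad\text{and}\qquad\int h\le\int gh\quad\text{for all }h\in\cC.
\end{equation}
In particular, $g$ is the unique point of $\cC$ nearest to $1$.
\end{lemma}

\begin{proof}
The nearest point in a closed convex cone is characterised by the conditions $\int(1-g_G)g_G=0$ and $\int(1-g_G)h\le0$ for all $h\in\cC_G$. Taking $h=\one_{E_i}$ gives the first claim. Taking $h=g_{G'}$ with $G'>G$ gives $\int g_Gg_{G'}\ge\int g_{G'}=\|g_{G'}\|^2$, whence
$$
\|g_G-g_{G'}\|^2\le\|g_G\|^2-\|g_{G'}\|^2.
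$$
So the norms decrease and the sequence is Cauchy. Its limit lies in every $\cC_G$ and satisfies \eqref{proj}.
\end{proof}

The next lemma passes from combinations to sets of indices.

\begin{lemma}\label{Lsample}
Let $h\in\cC$, $D\in L^2$, $\gamma\ge0$, $\delta>0$ and $G\in\N$. Then there is a finite, possibly empty, set $S$ of indices $i\ge G$ such that
$$
\|D+X_S\|^2+\gamma\int X_S\le\|D+h\|^2+(1+\gamma)\int h+\delta.
$$
\end{lemma}

\begin{proof}
Choose combinations $F_n\to h$ whose index sets are pairwise disjoint and lie in $[G,\infty)$. Let $M\in\N$. Deleting from $F_n$ the terms with coefficient greater than $M$ changes it pointwise by at most $F_n\one_{\{F_n>M\}}$. Since $F_n$ converges in $L^2$, the norm of this function tends to zero as $M\to\infty$, uniformly in $n$. Take $M$ large and average $M$ of the truncated combinations with large $n$. This gives a combination $P=\sum_{i\ge G}p_i\one_{E_i}$ with $0\le p_i\le1$ that is as close to $h$ as we please.

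Put each $i$ into $S$ independently with probability $p_i$. The expected value of $\|D+X_S\|^2+\gamma\int X_S$ is
$$
\|D+P\|^2+\sum_ip_i(1-p_i)\mu(E_i)+\gamma\int P\le\|D+P\|^2+(1+\gamma)\int P.
$$
If $P$ is close enough to $h$, some outcome $S$ is therefore as required.
\end{proof}

\begin{lemma}\label{Lsub}
\begin{itemize}
\item[\rm(i)] If $h\in\cC$ is non-zero, then some divergent subsequence satisfies $N_Q/\Psi(Q)\to h/\int h$ in $L^2$.
\item[\rm(ii)] If a divergent subsequence lies in a set $U\in\cA$ and satisfies \eqref{qia}, then there is $h\in\cC$ vanishing outside $U$ with $\int h=1$ and $\|h\|^2\le C$.
\item[\rm(iii)] We have
\begin{equation}\label{cap}
\alpha=\|g\|^2=\inf\big\{\|f\|^2:\ f\ge0,\ \av f{E_i}\ge1\text{ for all large }i\big\}.
\end{equation}
If $\alpha>0$, then $\Psi(Q)^2/\Theta(Q)\to\alpha$ for some divergent subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $\int h=1$. We choose finite sets $S_1,S_2,\dots$, each lying beyond all the earlier ones, and write $T_n:=X_{S_1}+\dots+X_{S_n}$, with $T_0:=0$. Lemma~\ref{Lsample} with $D=T_n-(n+1)h$, $\gamma=0$ and $\delta=1$ provides $S_{n+1}$ such that
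$$
\|T_{n+1}-(n+1)h\|^2\le\|T_n-nh\|^2+2.
$$
Hence $\|T_n-nh\|^2\le2n$ and $T_n/n\to h$. The subsequence indexed by $\bigcup_nS_n$ is therefore divergent. For each $Q$ we have $T_n\le N_Q\le T_{n+1}$ with some $n=n(Q)\to\infty$. It follows that $N_Q/n\to h$ and $\Psi(Q)/n\to1$.

(ii) For the integers $Q$ in \eqref{qia}, the functions $N_Q/\Psi(Q)$ have integral $1$ and squared norm at most $C$, and they vanish outside $U$. A weak limit point $h$ has the same properties. The contribution of the indices $i<G$ to $N_Q/\Psi(Q)$ tends to zero and $\cC_G$ is weakly closed. So $h\in\cC_G$ for every $G$.

(iii) For $h$ as in (ii), \eqref{proj} gives $1\le\|g\|^2\|h\|^2\le C\|g\|^2$. Hence $\alpha\le\|g\|^2$. If $g\ne0$, then (i) gives a divergent subsequence with $\Psi(Q)^2/\Theta(Q)\to(\int g)^2/\|g\|^2=\|g\|^2$. Thus $\alpha=\|g\|^2$ in all cases. If $f$ is admissible in \eqref{cap}, then $\int h\le\int fh$ for all $h\in\cC$. Taking $h=g$ gives $\|g\|\le\|f\|$. Finally, each $g_G$ is admissible and $\|g_G\|\to\|g\|$.
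\end{proof}

We now construct competitors. The idea is to multiply the measure by $f^2$ and to keep each event independently with probability $1/f$. This weights the measure of each event by $f$ and leaves the overlaps unchanged. It has to be modified where $f<1$, which accounts for the gap between $\alpha$ and $\beta$. Write $t_+:=\max\{t,0\}$, $t_-:=\max\{-t,0\}$ and
$$
w(t):=\max\{t_+,t_+^2\}\qquad(t\in\R).
$$

\begin{lemma}\label{Lcomp}
Let $f\ge0$ be measurable with $\int w(f)\le1$. Suppose that for all $i\ge G$ there is a measurable set $D_i\subset E_i$ with $\int_{D_i}f\ge\mu(E_i)$. Then there is a competitor with
$$
\mu'(\limsup E_i')\le\int_{\limsup D_i}w(f).
$$
Consequently, if $Z\in L^2$ and $\av Z{E_i}\ge1$ for all large $i$, then
\begin{equation}\label{betabound}
\beta\le\int w(Z).
\end{equation}
\end{lemma}

\begin{proof}
Extend the measure $w(f)\,d\mu$ to a probability measure $\nu$ by placing the missing mass at a new point $*$. Let $\mu'$ be the product of $\nu$ and Lebesgue measure on $[0,1]^{\N}$. For $i\ge G$ put
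$$
c_i:=\frac{\mu(E_i)}{\int_{D_i}f}\le1,\qquad
E_i':=\Big\{(x,\xi):\ x\in D_i,\ \xi_i<\frac{c_i}{\max\{1,f(x)\}}\Big\}.
$$
The earlier terms are arbitrary. Since $w(f)=f\max\{1,f\}$, Fubini's theorem gives $\mu'(E_i')=c_i\int_{D_i}f=\mu(E_i)$ and, for $i\ne j$,
$$
\mu'(E_i'\cap E_j')=c_ic_j\int_{D_i\cap D_j}\frac{f}{\max\{1,f\}}\le\mu(E_i\cap E_j).
$$
Also $\limsup E_i'\subset(\limsup D_i)\times[0,1]^{\N}$. This proves the first claim. Inequality \eqref{betabound} is trivial if its right-hand side exceeds $1$. Otherwise take $f=Z_+$ and $D_i=E_i$.
\end{proof}

For $\lambda>0$ we may apply \eqref{betabound} to $Z=1+\lambda(g_G-1)$, by Lemma~\ref{Lcone}. The functional $Z\mapsto\int w(Z)$ is continuous on $L^2$, so letting $G\to\infty$ gives
\begin{equation}\label{betag}
\beta\le\int w\big(1+\lambda(g-1)\big)\qquad(\lambda>0).
\end{equation}

\subsection{Proof of Proposition~\ref{Pexact}}

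In this subsection and the next, $\Omega$ is a metric space and $\diam E_i\to0$. Recall that for a finite Borel measure on a metric space, every Borel set can be approximated in measure by closed subsets and by open supersets. Put $K:=\{x\in E_\infty:g(x)>0\}$.

\step{1: the cone $\cC$.} We claim that
\begin{equation}\label{cone}
g=\one_K\qquad\text{and}\qquad\cC=\{h\in L^2:\ h\ge0,\ h=0\text{ almost everywhere outside }K\}.
\end{equation}
Let $h\in\cC$ and let $\varphi\ge0$ be bounded and Lipschitz. Pick points $x_i\in E_i$. For a combination $F=\sum_{i\ge G}c_i\one_{E_i}$ we have
$$
\Big|\sum_{i\ge G}c_i\varphi(x_i)\one_{E_i}-\varphi F\Big|\le\operatorname{Lip}(\varphi)\,\Big(\sup_{i\ge G}\diam E_i\Big)\,F.
$$
Letting $G\to\infty$ and $F\to h$ shows that $\varphi h\in\cC$. The indicator of any Borel set is a limit in measure of Lipschitz functions with values in $[0,1]$. Since $\cC$ is a closed convex cone, it follows that $\varphi h\in\cC$ for every bounded Borel function $\varphi\ge0$.

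In particular, $\min\{u,ng\}\in\cC$ for all non-negative $u\in L^2$ and all $n\in\N$. Letting $n\to\infty$ gives $u\one_K\in\cC$. Thus $\one_K\in\cC$. As $\|1-\one_K\|\le\|1-g\|$, Lemma~\ref{Lcone} gives $g=\one_K$. Finally, if $h\in\cC$ then $h\one_{\Omega\setminus K}\in\cC$, and \eqref{proj} shows that this function has integral zero. This proves \eqref{cone}.

By \eqref{cap} we have $\alpha=\mu(K)$, and \eqref{betag} with $\lambda=1$ gives $\beta\le\mu(K)$. In view of \eqref{chain},
\begin{equation}\label{abK}
\alpha=\beta=\mu(K).
\end{equation}

\step{2: $\mu(K\setminus K(f))=0$ for every non-negative $f\in L^2$.} Let $A:=K\setminus K(f)$ and fix $M>0$. Let $I:=\{i:\av f{E_i}\le M\}$ and $V_G:=\bigcup_{i\in I,\,i\ge G}E_i$. Each point of $A$ lies in only finitely many $E_i$ with $i\in I$, so $\mu(A\cap V_G)\to0$.

By \eqref{cone} there are combinations $F_G\to\one_A$, where $F_G$ has indices $i\ge G$. Write $F_G=F_G'+F_G''$, where $F_G'$ collects the terms with $i\in I$. Then
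$$
\|F_G'\|\le\|F_G\one_{V_G}\|\le\|F_G-\one_A\|+\mu(A\cap V_G)^{1/2}\to0.
$$
Hence $F_G''\to\one_A$. Since $\int fF_G''\ge M\int F_G''$, we obtain $\int_Af\ge M\mu(A)$. As $M$ is arbitrary, $\mu(A)=0$.

\step{3: $K(f)\subset K$ for some non-negative $f\in L^2$.} For $k\in\N$ choose $G_k$ with $\|g_{G_k}-\one_K\|\le2^{-k}$ and a closed set $H_k\subset K$ with $\mu(K\setminus H_k)\le4^{-k}$. Then
$$
f:=\sum_{k\ge1}|g_{G_k}-\one_{H_k}|\in L^2.
$$
Let $x\in E_\infty\setminus K$ and fix $k$. Since $x\notin H_k$ and $\diam E_i\to0$, every $E_i\ni x$ of large index misses $H_k$. By Lemma~\ref{Lcone}, the $k$th summand has average at least $1$ on such a set once $i\ge G_k$. This holds for every $k$, so $\av f{E_i}\to\infty$ along the sets containing $x$. That is, $x\notin K(f)$.

\medskip

Steps 2 and 3 show that the minimum of $\mu(K(f))$ exists and equals $\mu(K)$. Together with \eqref{abK}, this proves the proposition.\qed

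\subsection{Proof of Theorem~\ref{Tfull}}

\step{1: (A) $\Longleftrightarrow$ (B).} By Proposition~\ref{Pexact} and \eqref{abK}, both statements are equivalent to $\mu(K)=1$.

\step{2: (B) $\Longrightarrow$ (D).} By \eqref{cone}, $\cC$ now contains every non-negative function in $L^2$. Fix $G$ and $0<\eta<1/2$. For finite sets $S$ of indices $i\ge G$ define
$$
W(S):=\|X_S-1\|^2+(1-2\eta)\int X_S\ge0.
$$
Choose $S$ with $W(S)\le\inf W+\eta^3$ and let $A:=\{X_S=0\}$. Apply Lemma~\ref{Lsample} with $h=\eta\one_A$, $D=X_S-1$ and $\gamma=1-2\eta$, using only indices beyond $G$ and $S$. Since $D=-1$ on $A$, we have $\|D+h\|^2=\|D\|^2-(2\eta-\eta^2)\mu(A)$. So for every $\delta>0$ there is a set $S'$ with
\begin{align*}
W(S\cup S')&\le W(S)-(2\eta-\eta^2)\mu(A)+(2-2\eta)\eta\,\mu(A)+\delta\\
&=W(S)-\eta^2\mu(A)+\delta.
\end{align*}
By the choice of $S$, this forces $\mu(A)\le\eta$, and so $\int X_S\ge1-\eta$. As $W(\varnothing)=1$, we conclude that
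$$
\|X_S-1\|^2\le1+\eta^3-(1-2\eta)(1-\eta)\le3\eta.
$$
Since $\eta$ can be taken arbitrarily small, (D) follows.

\step{3: (D) $\Longrightarrow$ (E).} Take $0<\delta<1$ with $(\frac12+\delta)^2\le\frac14+\ve$. Choose finite sets $S_1,S_2,\dots$, each lying beyond the earlier ones, with $\|X_{S_n}-1\|\le2^{-n}\delta$. Then the function $e:=\sum_n|X_{S_n}-1|$ satisfies $\|e\|\le\delta$. Let $\{L_s\}$ be the subsequence indexed by $\bigcup_nS_n$. It is clearly divergent.

Suppose that the index of $L_Q$ belongs to $S_{n+1}$, where $n\ge0$. Then $N_Q=X_{S_1}+\dots+X_{S_n}+X$, where $X$ is integer-valued and $0\le X\le X_{S_{n+1}}$. With $V:=\{X\ge1\}$ we have $0\le X-\one_V\le|X_{S_{n+1}}-1|$. Hence $|N_Q-n-\one_V|\le e$, and so
$$
\big|N_Q-n-\tfrac12\big|\le\tfrac12+e.
$$
The variance of $N_Q$ is therefore at most $(\frac12+\delta)^2$, which gives \eqref{quarter}. The same inequality gives $|N_Q-\Psi(Q)|\le1+\delta+e$, and $e$ is finite almost everywhere.

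Now let $U$ be open with $\mu(U)>0$, and let $Y_n$ be the sum of $\one_{E_i}$ over those $i\in S_n$ with $E_i\subset U$. The sets
$$
U_n:=\Big\{x\in U:\ \dist(x,\Omega\setminus U)>\sup_{i\ge\min S_n}\diam E_i\Big\}
$$
increase to $U$, and $X_{S_n}\one_{U_n}\le Y_n\le X_{S_n}\one_U$. Thus $Y_n\to\one_U$ in $L^2$, and so $(Y_1+\dots+Y_n)/n\to\one_U$. As at the end of the proof of Lemma~\ref{Lsub}(i), the terms $L_s\subset U$ form a divergent subsequence with $N_Q/\Psi(Q)\to\one_U/\mu(U)$. Taking squared norms gives the third property.

\step{4: (E) $\Longrightarrow$ (C).} This is immediate, with any $C>1$.

\step{5: (C) $\Longrightarrow$ (B).} Let $U$ be open with $\mu(U)>0$. By Lemma~\ref{Lsub}(ii) and \eqref{cone}, there is a function $h$ vanishing outside $K\cap U$ with $\int h=1$ and $\|h\|^2\le C/\mu(U)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{dens}
\mu(K\cap U)\ge\mu(U)/C.
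\end{equation}
If $\mu(K)<1$, there is an open set $U\supset\Omega\setminus K$ with $\mu(K\cap U)<\mu(\Omega\setminus K)/C$, which contradicts \eqref{dens}. So $\mu(K)=1$.

If $\mu$ is doubling or $\Omega=\R^d$, the Lebesgue density theorem holds for $\mu$; see \cite[Theorem~1.8]{Hei} and \cite[\S\S2.8--2.9]{Fed}. Thus $K$ has density zero at almost every point outside $K$, and \eqref{dens} for open balls centred in $\supp\mu$ already implies that $\mu(K)=1$.\qed

\subsection{Proof of Theorem~\ref{Tpos}}

Note that (B) says precisely that $\alpha>0$.

\step{1: (B) $\Longleftrightarrow$ (C).} If $f\ge0$ is in $L^2$ and $\av f{E_i}\to\infty$, then every positive multiple of $f$ is admissible in \eqref{cap}, so $\alpha=0$. Conversely, if $\alpha=0$ then $g=0$, and we can choose $G_1<G_2<\dots$ with $\|g_{G_k}\|\le2^{-k}$. The function $f:=\sum_kg_{G_k}\in L^2$ satisfies $\av f{E_i}\ge k$ for all $i\ge G_k$.

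\step{2: (B) $\Longrightarrow$ (A).} This follows from \eqref{chain}.

\step{3: (A) $\Longrightarrow$ (C).} Suppose that $f\ge0$ is in $L^2$ and $\av f{E_i}\to\infty$. We may assume that $f$ is finite everywhere and, after scaling, that $\int w(f)\le1$. Put
$$
D_i:=\big\{x\in E_i:\ f(x)\ge\tfrac12\av f{E_i}\big\}.
$$
Then $\int_{D_i}f\ge\frac12\av f{E_i}\,\mu(E_i)\ge\mu(E_i)$ for all large $i$, and $\limsup D_i=\varnothing$. Lemma~\ref{Lcomp} gives a competitor whose $\limsup$ set is null.

\medskip

Finally, (B) always implies that $\mu(E_\infty)>0$. If (C) fails, then $K(f)=\varnothing$ for some $f$, and for a tame sequence this means that $\mu(E_\infty)=0$.\qed

\subsection{Proof of Theorem~\ref{Tcurve}}\label{Scurve}

\step{1: the upper bound.} The inequality
\begin{equation}\label{major}
w(t)\le t+c(t-z)^2\qquad(t\in\R)
\end{equation}
holds in each of the following cases:
$$
\text{(a)}\quad\tfrac14\le z\le\tfrac12,\ \ c=1;\qquad\qquad
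\text{(b)}\quad\tfrac12\le z<1,\ \ c=\frac1{4z(1-z)}.
$$
Indeed, the right-hand side is always at least $t$. In case (a) it equals $t^2+(1-2z)t+z^2$. This is at least $t^2$ for $t\ge0$, and it is non-negative because its discriminant is $1-4z\le0$. In case (b) it equals $t^2+c((1-2z)t+z)^2\ge t^2$.

By \eqref{proj} and \eqref{cap}, $\int(1-g)=\int(1-g)^2=1-\alpha$. Insert \eqref{major} into \eqref{betag} and take $\lambda=1-z+1/(2c)$. This gives
\begin{align}
\beta&\le1-\lambda(1-\alpha)+c\big((1-z)^2-2\lambda(1-z)(1-\alpha)+\lambda^2(1-\alpha)\big)\notag\\
&=1+c(1-z)^2-c\lambda^2(1-\alpha).\label{master}
\end{align}
In case (a), \eqref{master} reads $\beta\le\frac54-\lambda+\alpha\lambda^2$, where $\lambda=\frac32-z$ is any number in $[1,\frac54]$. The choice $\lambda=\frac54$ gives $\beta\le\frac{25}{16}\alpha$ for every $\alpha$. For $\frac25\le\alpha\le\frac12$ the choice $\lambda=1/(2\alpha)$ gives $\beta\le(5\alpha-1)/(4\alpha)$.

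For $\frac12\le\alpha<\frac89$ write $\alpha=\tau^3/(1+\tau^3)$ with $1\le\tau<2$. Then
\begin{equation}\label{Phitau}
\Phi\Big(\frac{\tau^3}{1+\tau^3}\Big)=\frac{3\tau^2}{4(1-\tau+\tau^2)}=1-\frac{(2-\tau)^2}{4(1-\tau+\tau^2)}.
\end{equation}
In case (b) with $z=\tau/2$, \eqref{master} becomes
$$
\beta\le1+\frac{2-\tau}{4\tau}\Big(1-\frac{(1+\tau)^2}{1+\tau^3}\Big)=\Phi(\alpha).
$$
For $\alpha\ge\frac89$ there is nothing to prove.

\step{2: a family of examples.} Let $m,n\in\N$, $R:=n/m$ and $0\le q<1$. Let $\Omega$ consist of points $x_1,\dots,x_n$ of mass $(1-q)/n$ and points $y_1,\dots,y_m$ of mass $q/m$. Our sequence runs periodically through the $mn$ events $E_{jk}:=\{x_j,y_k\}$.

Here $\cC$ is the cone generated by the functions $\one_{E_{jk}}$. By uniqueness, $g$ is invariant under permutations of the $x_j$ and of the $y_k$. Averaging a representation of $g$ over these permutations shows that $g$ is a multiple of $\sum_{j,k}\one_{E_{jk}}$. This sum equals $m$ at each $x_j$ and $n$ at each $y_k$. Also $g\ne0$ by \eqref{proj}. Hence
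\begin{equation}\label{exalpha}
\alpha=\frac{(\int g)^2}{\|g\|^2}=\frac{(1-q+qR)^2}{1-q+qR^2}.
\end{equation}

Now take any competitor, and let $E'_{jk}$ be its events in one period that is late enough for \eqref{comp} to hold. Put $Y_k:=\sum_j\one_{E'_{jk}}$ and $Y:=\sum_kY_k$. If $j\ne j'$ and $k\ne k'$, then $E'_{jk}\cap E'_{j'k'}$ is null. So for almost every point, the events of the period that contain it either all have the same $j$ or all have the same $k$. In the first case $Y\le m$. In the second case $\sum_kY_k^2=Y^2$. Since $u-u^2/4\le1$ for all real $u$, in both cases
\begin{equation}\label{star}
\one_{\{Y\ge1\}}\ge\frac Ym-\frac1{4m^2}\sum_kY_k^2.
\end{equation}
By \eqref{comp}, $\int Y\,d\mu'=(1-q)m+qn$ and $\sum_k\int Y_k^2\,d\mu'\le(1-q)m+qn^2$. Integrating \eqref{star} therefore bounds the measure of the union of every late period from below. The same bound holds for the $\limsup$ set, and so
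\begin{equation}\label{exbeta}
\beta\ge1-\frac{q(R-2)^2}4-\frac{1-q}{4m}.
\end{equation}

\step{3: sharpness.} By Step 1 and the continuity of $\Phi$, it suffices to find examples with $\alpha\to t$ and $\liminf\beta\ge\Phi(t)$. We may let $m\to\infty$ with $n/m$ tending to any prescribed real number $R>0$, so the last term of \eqref{exbeta} can be ignored.

If $\frac12<t\le\frac89$, write $t=\tau^3/(1+\tau^3)$ with $1<\tau\le2$ and take
$$
R=\frac{\tau}{\tau-1},\qquad q=\frac{(\tau-1)^2}{1-\tau+\tau^2}.
$$
Then \eqref{exalpha} equals $t$, and $1-q(R-2)^2/4=\Phi(t)$ by \eqref{Phitau}.

If $\frac25\le t\le\frac12$, take $q=(1/t-1)R^{-2}$ and let $R\to\infty$. Then \eqref{exalpha} tends to $t$, and $1-q(R-2)^2/4\to(5t-1)/(4t)$.

If $0<t<\frac25$, take the examples for $\frac25$, multiply all masses by $5t/2$, and put the remaining mass on a point outside all the events. The right-hand sides of \eqref{exalpha} and \eqref{exbeta} are both multiplied by $5t/2$. The case $t=0$ follows by continuity.

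If $\frac89\le t\le1$, take $m=1$ and $n=2$. Then $\mu(E_{11})+\mu(E_{21})-\mu(E_{11}\cap E_{21})=1$, so $\beta=1$ by inclusion--exclusion. Moreover $\alpha=(1+q)^2/(1+3q)$ runs from $1$ to $\frac89$ as $q$ runs from $0$ to $\frac13$.\qed

\subsection{Proof of Theorem~\ref{Tnine}}

The hypothesis is that $\beta=1$. We claim that $\cC$ meets the weakly compact convex set $\cD:=\{h\in L^2:1\le h\le2\}$. Suppose not. By weak compactness, $\cC_G\cap\cD=\varnothing$ for some $G$. The Hahn--Banach theorem then gives $u\in L^2$ with $\int uh\ge0$ for all $h\in\cC_G$ and
$$
\max_{h\in\cD}\int uh=\int(2u_+-u_-)<0.
$$
For $\eta>0$ the function $Z=1+\eta u$ has $\av Z{E_i}\ge1$ for all $i\ge G$. Also $w(1+v)\le1+2v_+-v_-+v^2$ for all real $v$. So \eqref{betabound} gives
$$
\beta\le1+\eta\int(2u_+-u_-)+\eta^2\|u\|^2,
$$
which is less than $1$ for small $\eta$. This contradiction proves the claim.

Take $h\in\cC\cap\cD$ and let $\{L_s\}$ be the subsequence given by Lemma~\ref{Lsub}(i). If $\mu(A)>0$, then $\Psi(Q)^{-1}\int_AN_Q$ has a positive limit, so $\sum_s\mu(L_s\cap A)=\infty$. The quotient in the theorem is $\int_AN_Q^2/(\int_AN_Q)^2$. Since $h^2\le3h-2$, it converges to
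$$
\frac{\av{h^2}A}{\mu(A)\av hA^2}\le\frac{3\av hA-2}{\mu(A)\av hA^2}\le\frac9{8\mu(A)}.
$$
(This last step is Kantorovich's inequality.) The final example of \S\ref{Scurve} with $q=\frac13$ has $\beta=1$ and $\alpha=\frac89$, so the constant is sharp.\qed

\section{Examples of applications}

By Theorem~\ref{Tfull}, deciding whether the criterion of Theorem~BV is valid is a question about averages of $L^2$ functions. We first use this to prove that it is valid for balls and boxes, and then to construct a case in which it is not.

\subsection{The role of maximal inequalities: balls and boxes}

\begin{proof}[Proof of Corollary~\ref{Cor}(i)]
Merging two tame sequences gives a tame sequence, so we may assume that the balls are all open or all closed.

Suppose first that $\mu$ is doubling. A ball $E_i$ of radius $r$ has positive measure, so it contains a point $y\in\supp\mu$. Then $B(y,(a-1)r/2)\subset aE_i$ and $3E_i\subset B(y,5r)$. Hence, as in \cite[Lemma~4]{BV}, \eqref{weak} holds with $a=3$ and a larger $b$. It remains to treat the cases $a\ge3$ and $\Omega=\R^d$. We use the standard covering argument for modified maximal functions; compare \cite{Saw,Ste}.

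Let $f\ge0$ be integrable and let $M>0$. Consider finitely many of the balls $E_i$, all satisfying the inequality in \eqref{weak} and $\av f{E_i}>M$. Go through them in order of non-increasing radius, and select a ball unless it lies in $aB$ for a previously selected ball $B$. We claim that no point lies in more than $N$ selected balls, where $N$ depends only on $a$ and the space.

If $a\ge3$, the selected balls are disjoint. In $\R^d$, suppose that $B(x,r)$ is selected before $B(x',r')$ and that the two balls meet. Then $|x-x'|+r'>ar$ and $|x-x'|\le r+r'$, so $|x-x'|>(a-1)r$ and $r'>(a-1)r/2$. Consider the selected balls through a given point, and let $r_0$ be the radius of the first. Their centres lie within $r_0$ of the point and are at least $(a-1)^2r_0/2$ apart. Comparing volumes proves the claim.

The balls $aB$, with $B$ selected, cover our finite family. So the measure of its union is at most
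$$
b\sum_{B\text{ selected}}\mu(B)\le\frac bM\sum_{B\text{ selected}}\int_Bf\le\frac{bN}M\int f.
$$
By continuity of measure, the same bound holds for the union of all $E_i$ of large index with $\av f{E_i}>M$. This union contains $E_\infty\setminus K(f)$. Letting $M\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}(ii)]
We follow Jessen, Marcinkiewicz \& Zygmund \cite{JMZ}. Let $\mu=\mu_1\times\dots\times\mu_d$. Let $M_j$ be the maximal operator formed from the $\mu_j$-averages over the countably many intervals that occur as the $j$th side of some $E_i$. Every finite family of intervals has a subfamily with the same union that covers no point more than twice. Hence $M_j$ is of weak type $(1,1)$, and by Marcinkiewicz interpolation it is bounded on $L^2(\mu_j)$. Let $M_j$ act in the $j$th variable. For non-negative $f\in L^2(\mu)$, Fubini's theorem gives
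$$
\sup_i\av f{E_i}\one_{E_i}\le M_1\cdots M_df\in L^2(\mu).
$$
So the sequence is tame.
\end{proof}

For instance, let $\psi_1,\dots,\psi_d:\N\to(0,\frac12]$ be arbitrary functions and let $\gamma\in\R^d$. Consider the set of $x\in[0,1]^d$ such that
$$
\dist(qx_j-\gamma_j,\Z)<\psi_j(q)\qquad(1\le j\le d)
$$
for infinitely many $q\in\N$. This is a $\limsup$ set of shrinking boxes. By Proposition~\ref{Pexact} and Lemma~\ref{Lsub}(iii), if it has positive measure with respect to some product probability measure, then that measure is exactly $\lim\Psi(Q)^2/\Theta(Q)$ for a suitable selection of the boxes. No monotonicity and no zero-one law are needed.

\begin{rem}
In general metric spaces the condition $a\ge3$ in Corollary~\ref{Cor}(i) is sharp. The same threshold occurs for maximal functions \cite{Saw,Ste}. Let $\Omega_n$ be the tree consisting of a root $o$ and $2^n-1$ paths of length two starting at $o$, with the graph metric $d_n$. Give mass $2^{-n}$ to the root and to each leaf. Equip $\prod_n\Omega_n$ with the product measure and the metric $\sup_n4^{-n}d_n$. For each $n$, list the finitely many closed balls of radius $4^{-n}$ and positive measure whose centre has the midpoint of a path as its $n$th coordinate. Such a ball $B$ fixes the first $n-1$ coordinates, confines the $n$th to one path and leaves the others free. Hence $\mu(aB)=\mu(B)$ for $1<a<3$, and each generation covers almost every point. But the $L^2$ function $\sup_nn\one_{\{x_n=o\}}$ has average at least $n/2$ on $B$. So $\alpha=0$ by Theorem~\ref{Tpos}.
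\end{rem}

\subsection{The failure of tameness: discs and a Sierpi\'nski gasket}

Here we prove Theorem~\ref{Tgasket} by imitating the Example of \S1.1 with discs. Let
$$
\phi_0(z)=z/3,\qquad\phi_1(z)=z/3+(\tfrac23,0),\qquad\phi_2(z)=z/3+(0,\tfrac23).
$$
Let $\Gamma$ be the attractor of these maps and let $\mu$ be the self-similar measure with equal weights. The set $\Gamma$ lies in the triangle with vertices $(0,0)$, $(1,0)$ and $(0,1)$. For a word $\omega\in\{0,1,2\}^n$ put $\phi_\omega:=\phi_{\omega_1}\circ\dots\circ\phi_{\omega_n}$ and $\Gamma_\omega:=\phi_\omega(\Gamma)$. The pieces $\Gamma_\omega$ of level $n$ have measure $3^{-n}$ and diameter $\sqrt2\cdot3^{-n}$, and they are at least $3^{-n}$ apart. Hence $\mu$ is Ahlfors $1$-regular, and any set of diameter $s$ has measure $O(s)$. All implied constants below are absolute.

\step{1: one family of discs.} Let $m\ge3$ and $\rho:=3^{-m}$. Let $p:=(0,\frac13)$, the top point of $\Gamma_0$. For $0\le t\le\frac1{27}$ put $r:=\frac16+\frac32t^2$, so that $t^2+(\frac13-r)^2=r^2$. Define the open disc
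$$
D_{m,t}:=B(c,\ r+\rho+3\rho^2),\qquad\text{where }c:=(t,\ \tfrac23-r-\rho).
$$
Its radius is less than $\frac14$. We have $c-p=(t,h)$ with $h:=\frac13-r-\rho\ge\frac19$, and therefore
\begin{equation}\label{cp}
r-\rho\le|c-p|\le r.
\end{equation}
Let $\cD_m$ be the finite family of discs $D_{m,t}$ for which $t$ is an integer multiple of $\rho^2$.

Let $A_m$ be the union of the pieces $\Gamma_\omega$ of level $2m$ for which $\omega$ begins with $200$ and has all its other letters in $\{0,1\}$. Then
$$
\mu(A_m)=\tfrac18\big(\tfrac49\big)^m\qquad\text{and}\qquad A_m\subset[0,\tfrac1{27}]\times[\tfrac23,\tfrac23+\rho^2].
$$
The point $(t,\frac23)$ is at distance $r+\rho$ from $c$, so $D_{m,t}$ contains the open disc of radius $3\rho^2$ about it. It follows that $\cD_m$ covers $A_m$.

Let $P_m$ be the piece of level $m+1$ that contains $p$. It has measure $\rho/3$ and diameter less than $\rho$. By \eqref{cp}, $P_m\subset D_{m,t}$ for every $t$.

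\step{2: $\mu(D_{m,t})=O(\rho)$.} The disc misses $\Gamma_1$, which lies in the half-plane $x\ge\frac23$. If $(x,y)\in D_{m,t}\cap\Gamma_2$, then $\frac23\le y\le\frac23+3\rho^2$ and
$$
(x-t)^2\le(r+\rho+3\rho^2)^2-(r+\rho)^2=O(\rho^2).
$$
A point $z\in\Gamma_0$ has the form $p+(u,-v)$ with $0\le u\le v$. By \eqref{cp},
$$
|z-c|^2=(u-t)^2+(v+h)^2\ge|c-p|^2+2v(h-t)\ge(r-\rho)^2+\tfrac4{27}v.
$$
So $z\in D_{m,t}$ implies that $v=O(\rho)$. Thus $D_{m,t}\cap\Gamma$ is the union of two sets of diameter $O(\rho)$, which proves the estimate. Consequently there is an absolute constant $c_0>0$ such that
\begin{equation}\label{heavy}
\mu(D\cap P_m)\ge c_0\,\mu(D)>0\qquad\text{for all }D\in\cD_m.
\end{equation}

\step{3: the sequence.} Let $m_1\le m_2\le\dots$ list each integer $m\ge3$ exactly $\lceil(9/4)^m\rceil$ times. Then
\begin{equation}\label{sums}
\sum_j\big(\tfrac49\big)^{m_j}=\infty\qquad\text{and}\qquad\sum_jm_j^2\,3^{-m_j}<\infty.
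\end{equation}
Put $n_j:=2(m_1+\dots+m_{j-1})$. The $j$th generation of our sequence consists of the finitely many discs $\phi_\omega(D)$ with $\omega\in\{0,1,2\}^{n_j}$ and $D\in\cD_{m_j}$. Listing the generations in order gives a sequence $\{E_i\}$ of discs with radii tending to zero. With the unions taken over the same words $\omega$, let
$$
A^{(j)}:=\bigcup_\omega\phi_\omega(A_{m_j})\qquad\text{and}\qquad P^{(j)}:=\bigcup_\omega\phi_\omega(P_{m_j}).
$$

Membership of $A^{(j)}$ depends only on the letters in positions $n_j+1,\dots,n_{j+1}$ of the address of a point of $\Gamma$. So these events are independent, and their measures have divergent sum by \eqref{sums}. The $j$th generation covers $A^{(j)}$. Hence $\mu(E_\infty)=1$ by the classical second Borel--Cantelli Lemma.

On the other hand, $\mu(P^{(j)})=3^{-m_j-1}$, so $f:=\sup_jm_j\one_{P^{(j)}}$ belongs to $L^2$ by \eqref{sums}. A disc $\phi_\omega(D)$ of the $j$th generation meets $\Gamma_\omega$ and has diameter less than $3^{-n_j}$, so it meets no other piece of level $n_j$. By self-similarity and \eqref{heavy}, the average of $f$ over this disc is at least $c_0m_j$. Thus $\av f{E_i}\to\infty$. By Theorem~\ref{Tpos}, no divergent subsequence is quasi-independent on average.\qed

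\end{document}
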